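\documentclass[pre,amsfonts]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\bone}{\mathbf{1}}

\begin{document}

\title{\bf Breaking LDPCC-based public-key cryptosystems with no knowledge of the private key}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that the public-key cryptosystem based on regular MacKay--Neal codes with two plaintext bits per check can be broken in polynomial time from the public key alone. The dense matrix introduced to protect the key has no effect on the attack. With probability tending to one, a list of valid keys containing the true sparse matrices is found in time $O(M^{L+3+\varepsilon})$, where $M$ is the ciphertext length and $L$ the connectivity of the noise bits. The critical level of key knowledge, previously estimated at about $70\%$ for a benchmark system, is therefore zero at every corruption rate that the authorized user can handle.
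\end{abstract}

\maketitle

%--------------------------------------------------------------------%
\section{Introduction}
%--------------------------------------------------------------------%

A public-key cryptosystem is useful only while its private key cannot be computed from its public key. For RSA~\cite{RSA}, confidence in this rests on the apparent difficulty of factoring. McEliece~\cite{McE} proposed error-correcting codes as another source of difficulty: the receiver publishes a disguised generator matrix of an easily decoded code, and the sender hides the plaintext under noise. Such a system requires both that generic decoding be hard and that the disguise be hard to remove.

Kabashima, Murayama and Saad~\cite{KMS} built a system of this kind from MacKay--Neal (MN) codes~\cite{MacKay}, a family of low-density parity-check codes (LDPCC). Its private key is a pair of sparse matrices $A$ and $B$, with $K$ and $L$ ones per row, and they recommended $K=L=2$. Skantzos, Saad and Kabashima~\cite{SSK} observed that the public key $B^{-1}A$ can be decomposed in polynomial time. They replaced it by $B^{-1}AD$ with $D$ dense, for which they expected decomposition to take exponential time. They then used the replica method to find the fraction $\gamma$ of the private key that an attacker needs for iterative decryption. All their phase diagrams have $K=L=2$. For their benchmark system, at corruption rate $0.1$, the answer is $\gamma\approx0.7$.

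We know of no later cryptanalysis of this system, but related ones have been studied extensively. When the public code is an LDPC code, possibly under a sparse mask, one can search for its parity checks as light words of the dual code~\cite{MRS,Baldi}. Otmani, Tillich and Dallot~\cite{OTD} separated sparse factors of quasi-cyclic keys, in part by intersecting supports. Light dual words also serve to reconstruct turbo codes~\cite{CFT}. A square dense factor multiplying a single sparse matrix can be removed by a search for sparse vectors~\cite{DJ}, and sparse masks on Reed--Solomon codes have been attacked through their algebraic structure~\cite{COTG,LMS}. Polynomial-time attacks that start from a constant fraction of the key are known for several modern schemes~\cite{EMVW}. These methods do not directly apply here. The key has no cyclic or algebraic structure, and no private check is a dual word, because every check involves hidden bits.

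In this paper we show that for $K=2$ no partial knowledge is needed. The matrix $A$ is then the incidence matrix of a random regular graph, whose cycles give dual words of logarithmic weight. We prove that all these words can be listed in polynomial time, and that their intersections reveal the rows of $B$. This covers every column weight $C\ge3$ of $A$, every $L\ge2$ and every invertible $D$. The proof is rigorous and makes no replica assumption.

Section~\ref{sec:system} specifies the cryptosystem, and section~\ref{sec:attack} gives the attack and the main theorem. Section~\ref{sec:dual} determines the light dual words, and section~\ref{sec:recovery} extracts the key from them. The consequences for the phase diagram are drawn in section~\ref{sec:phase}. Section~\ref{sec:basin} explains why larger $K$ is not a ready remedy, and section~\ref{sec:discussion} discusses the scope of the result.

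%--------------------------------------------------------------------%
\section{Description of the Cryptosystem}\label{sec:system}
%--------------------------------------------------------------------%

All matrix arithmetic is modulo $2$, and binary vectors are identified with their supports. A uniformly random plaintext $\xi\in\{0,1\}^N$ is encrypted as
\begin{equation}
r=G\xi+\zeta,\qquad G=B^{-1}AD,
\end{equation}
where the $M$ bits of $\zeta$ are independent and equal $1$ with probability $p$. The public key is $(G,p)$. The authorized user computes $Br=A(D\xi)+B\zeta$ and estimates $\zeta$ from these sparse equations, for example by belief propagation (BP).

We fix $K=2$, $C\ge3$ and $L\ge2$, so that $M=NC/2$, and let $M\to\infty$. The private matrices are as follows.

The matrix $A$ is uniform among the $M\times N$ matrices with two ones per row, $C$ ones per column and no repeated row. It is the incidence matrix of a random simple $C$-regular graph $\Gamma$. The matrix $D$ is any invertible $N\times N$ matrix, and may depend on $A$ and $B$.

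The $M\times M$ matrix $B$ is fixed before $A$ is drawn. We call its columns \emph{positions}, and the columns of $A$ \emph{vertices}. A \emph{row} $\mu$ is thus both an edge of $\Gamma$ and a set $b_\mu$ of positions.

In~\cite{KMS,SSK}, $B$ has exactly $L$ ones in each row and column. For even $L$ such a matrix annihilates the all-ones vector $\bone$, so some departure from regularity is unavoidable. We allow any small departure. Call a row \emph{exceptional} if it has fewer than $L$ positions, contains a position lying in fewer than $L$ rows, or shares two positions with another row. Writing $X$ for the set of exceptional rows, we assume only that
\begin{equation}\label{eq:B}
B\text{ is invertible, has at most $L$ ones per row and column, and }|X|\le(\log M)^a
\end{equation}
for a fixed $a\ge1$. This is a mild condition. A random regular matrix has $O(1)$ exceptional rows on average, and deleting an entry adds at most $L$ more. For $L=2$ a random regular matrix consists on average of $O(\log M)$ cycles, and it becomes invertible when one entry is deleted from each. The bidiagonal matrix also satisfies (\ref{eq:B}).

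A \emph{valid key} for $G$ is a triple $(A',B',D')$ with $G=B'^{-1}A'D'$, in which $A'$ is the incidence matrix of a simple $C$-regular graph, $B'$ has at most $L$ ones per row and column, and $B'$ and $D'$ are invertible.

%--------------------------------------------------------------------%
\section{Formulation of the Attack}\label{sec:attack}
%--------------------------------------------------------------------%

A \emph{dual word} is a vector $z$ with $z^TG=0$. Since $B$ and $D$ are invertible, the dual words are exactly
\begin{equation}
z=B^Ty=\sum_{\mu\in y}b_\mu,\qquad y\text{ even},
\end{equation}
where a set of rows is \emph{even} if it has even degree at every vertex of $\Gamma$. The matrix $D$ has dropped out. A typical short cycle $y$ gives a disjoint union of rows of $B$. Two such cycles with one common edge $\mu$ give words that intersect in $b_\mu$. This is the basis of the attack; the remaining steps deal with accidental overlaps and exceptional rows.

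Fix $\varepsilon>0$ and put
\begin{equation}
\eta=\min\Big\{\frac1{10},\frac{\varepsilon}{2L}\Big\},\quad
\Lambda=\log_{C-1}M,\quad \ell=\lfloor(1+\eta)\Lambda\rfloor,\quad
W=L\ell,\quad \rho=\frac1{C-1},\quad \omega=\log\log M .
\end{equation}

\medskip\noindent\emph{Step 1 (listing).} Repeat the following $\lceil4\rho^{-W}\log M\rceil$ times. Draw a set $S$ that contains each position independently with probability $\rho$. Find all dual words contained in $S$ by Gaussian elimination, and keep those of weight at most $W$. Call the resulting list $\mcZ$. This is a form of Prange's information set method~\cite{Prange}.

Steps 2--5 are run once for each choice of $z_0\in\mcZ$, including the empty word. The purpose of $z_0$ is to absorb $B^T\bone$, which can be a light dual word when $C$ and $L$ are even.

\medskip\noindent\emph{Step 2 (intersection).} Accept a set $x$ of $L$ positions if there are $z_1,z_2,z_3\in\mcZ$ which, after the positions of $z_0$ are deleted from them, satisfy
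\begin{equation}\label{eq:test}
z_1\cap z_2=x\subset z_3,\qquad |z_1\cap z_3|=|z_2\cap z_3|=2L .
\end{equation}

\medskip\noindent\emph{Step 3 (repair).} Let $J_0$ be the set of positions that lie in a number of accepted sets other than $L$. If $L=2$, add the three positions of every accepted triangle $\{i,j\},\{j,k\},\{i,k\}$. For each $i\in J_0$ choose one word of $\mcZ$ containing $i$, if there is one. Form the union of $J_0$ and the chosen words, add the positions of every accepted set that meets this union, and call the result $J$. Run the remaining steps for every family $\mcR$ obtained from the accepted sets by inserting or removing at most $2\omega$ subsets of $J$ of size $L$.

\medskip\noindent\emph{Step 4 (remainders).} Let $J_1$ be the set of positions that lie in fewer than $L$ members of $\mcR$. From each $z\in\mcZ$ with $z\cap J_1\notin\{\emptyset,z_0\}$, delete all members of $\mcR$ contained in $z$. Collect the distinct remainders other than $\emptyset$ and $z_0$. If $z_0\neq\emptyset$, fix $j_0\in z_0$, add $z_0$ to each remainder containing $j_0$, and remove duplicates; then try all ways of adding $z_0$ to at most $L$ remainders. The remainders and the members of $\mcR$ are the rows of a candidate $B'$.

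\medskip\noindent\emph{Step 5 (realization).} Check that $B'$ is invertible and has at most $L$ ones per row and column. Construct a graph whose even edge sets are the linear dependencies among the rows of $B'G$, if there is one. If it is simple and $C$-regular on $N$ vertices, let $A'$ be its incidence matrix, solve $A'D'=B'G$ for an invertible $D'$, and output $(A',B',D')$.

\medskip
A branch is abandoned if $J$, or the set of remainders, has more than $(\log M)^{a+2}$ elements.

\begin{theorem}\label{thm:main}
Let $K=2$, $C\ge3$, $L\ge2$ and $\varepsilon>0$, and let $B$ satisfy (\ref{eq:B}). With probability $1-o(1)$ over $A$ and its own coins, uniformly in $B$ and $D$, the attack stops after $O(M^{L+3+\varepsilon})$ operations and outputs at most $M^{1+\varepsilon}$ valid keys. One of them has $A'=\Pi A\Sigma$ and $B'=\Pi B$ for permutation matrices $\Pi$ and $\Sigma$.
\end{theorem}

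The public key need not determine $B$, which is why the output is a list. For even $C$ and bidiagonal $B$, one row of $G$ vanishes, and the single entry in the corresponding column of $B$ can be moved without changing $BG$. Section~\ref{sec:phase} shows how to select from the list a key that decrypts as well as the true one.

%--------------------------------------------------------------------%
\section{The Dual Code and its Light Words}\label{sec:dual}
%--------------------------------------------------------------------%

We generate $\Gamma$ by the pairing model. Each row has two sockets, each vertex has $C$ sockets, and the two sets of $2M$ sockets are matched uniformly at random. The graph is simple with probability bounded away from zero, and conditioned on this it has the required law~\cite{Bollobas}. Statements that hold with probability $1-o(1)$ (w.h.p.) in the pairing model therefore hold w.h.p.\ for $A$. Any $t$ fixed rows are matched to a uniformly random set of $2t$ vertex sockets.

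The cost of Step 1 is controlled by the weight enumerator $\Omega=\sum_{y\text{ even}}\rho^{|B^Ty|}$, which is the mean number of dual words in $S$.

\begin{lemma}\label{lem:enum}
W.h.p.\ $\Omega\le M^2\log M$.
\end{lemma}

\begin{proof}
Let $P_t$ be the probability that a fixed set of $t$ rows is even. Put $\tau=\min\{t,M-t\}$, and let $H$ be the binary entropy in nats. If each vertex socket is selected independently with probability $t/M$, then exactly $2t$ are selected with probability at least $1/(2M+1)$. This gives a bound of Gallager's type~\cite{Gallager},
\begin{equation}\label{eq:P1}
P_t\le(2M+1)\Big[\frac{1+(1-2\tau/M)^C}{2}\Big]^N .
\end{equation}
Also, $P_t\binom{2M}{2t}$ is the coefficient of $q^{2t}$ in $f(q)^N$, where $f(q)=\frac12[(1+q)^C+(1-q)^C]$. Bonami's two-point inequality~\cite{Bonami} states that $f(q)\le(1+(C-1)q^2)^{C/2}$ for $0\le q\le1$. For $0<t<M/C$ we take $(C-1)q^2=t/(M-t)$ and use $\binom{2M}{2t}\ge e^{2MH(t/M)}/(2M+1)$, obtaining
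\begin{equation}\label{eq:P2}
P_t\le(2M+1)\,\rho^{-\tau}e^{-MH(\tau/M)}\qquad(\tau<M/C).
\end{equation}
This is trivial for $t=0$, and it also holds for $t=M-\tau$. Indeed, for even $C$ we have $P_t=P_\tau$. For odd $C$ we have $P_t=0$, since the $\tau<N/2$ omitted rows cannot cover all vertices.

As $B$ is invertible, the words $B^Ty$ with $|y|=t$ are $\binom M\tau$ distinct vectors. Comparing them with the lightest vectors gives
\begin{equation}
\sum_{|y|=t}\rho^{|B^Ty|}\le Q_\tau:=\sum_{w\le\tau}\binom Mw\rho^w .
\end{equation}
For $0<\tau<M/C$, use $Q_\tau\le\phi^{-\tau}(1+\rho\phi)^M$ with $\phi=\tau/(\rho(M-\tau))\le1$. This gives $Q_\tau\le\rho^\tau e^{MH(\tau/M)}$, which is also true for $\tau=0$. Hence $P_tQ_\tau\le2M+1$ by (\ref{eq:P2}).

For $\tau\ge M/C$, put $\theta=(1-1/C)^C\in[8/27,1]$. Then $Q_\tau\le(1+\rho)^M=\theta^{-N/2}$ and $(1-2\tau/M)^C\le\theta^2$. The function $2\sqrt\theta-1-\theta^2$ is concave and is nonnegative at $8/27$ and at $1$. So (\ref{eq:P1}) again gives $P_tQ_\tau\le2M+1$.

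The mean of $\Omega$ is thus at most $(M+1)(2M+1)$, and Markov's inequality completes the proof.
\end{proof}

We next bound the number of accidents that a small set of rows can contain. Two rows are \emph{close} if they share a position, or if each shares a position with the same third row. A row is \emph{marked} if it is exceptional or shares a position with an exceptional row. Each row is close to at most $L^4$ others, and at most $L^2|X|$ rows are marked.

The \emph{clusters} of a set $Y$ of rows are its connected components under closeness. A cluster is \emph{free} if it has no marked row. Define
\begin{equation}
e(Y)=|Y|-\#\{\text{vertices met by }Y\},\qquad
g(Y)=|Y|-\#\{\text{free clusters of }Y\},\qquad d(Y)=e(Y)+g(Y).
\end{equation}
A free cluster of size $k$ contributes $k-1$ to $g$, and any other cluster contributes its size. Call a row of $Y$ \emph{solitary} if it is a free cluster by itself. A solitary row has $L$ positions, none of which lies in another row of $Y$. All but at most $2g(Y)$ rows of $Y$ are solitary.

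Finally, call $Y$ \emph{tight} if it has degree one at no more than one vertex. Tight sets have $e(Y)\ge0$, and unions of even sets are tight.

\begin{lemma}\label{lem:defect}
W.h.p.\ every tight $Y$ with $|Y|\le\log^3M$ satisfies $d(Y)\le1.1\,|Y|/\Lambda$, and there are at most $M^{1+\eta+o(1)}$ tight sets with $|Y|\le\ell+2$.
\end{lemma}

\begin{proof}
Let $1\le t\le\log^3M$. We use $\binom M{t-k}\le\binom Mt\big(\frac t{M-t}\big)^k$ twice.

A set of $t$ rows with $g(Y)=g$ is specified by one row from each free cluster, followed by $g$ rows, each of which is marked or close to an earlier one. The number of such sets is at most
\begin{equation}\label{eq:count}
\binom M{t-g}(L^2|X|+L^4t)^g\le\binom Mt\Big[\frac{t(L^2|X|+L^4t)}{M-t}\Big]^g .
\end{equation}

Now fix $Y$. We count the sets of $2t$ vertex sockets that make it tight on $v=t-e$ vertices. Choose the vertices, two sockets at each, and $2e$ further sockets among at most $Ct$. If one vertex has degree one, there are at most $t$ choices for it, and one further socket is chosen. The count is therefore at most
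\[
\binom Nv\binom C2^v(Ct)^{2e}(1+Ct^2).
\]
Since $(N-i)C/2\le M-i$, we have $\binom Nv\binom C2^v\le(C-1)^v\binom Mv$. We divide by $\binom{2M}{2t}\ge\binom Mt^2$ and find that the probability of the event is at most
\begin{equation}\label{eq:prob}
(1+Ct^2)(C-1)^t\Big[\frac{C^2t^3}{M-t}\Big]^e\binom Mt^{-1}.
\end{equation}

By (\ref{eq:count}) and (\ref{eq:prob}), the mean number of tight sets with given $t,e,g$ is at most
\begin{equation}
\kappa\,M^{t/\Lambda}(\kappa/M)^{e+g},\qquad\kappa=(\log M)^{O(1)} .
\end{equation}
The terms with $e+g>1.1\,t/\Lambda$ sum to at most $\kappa\log^3M\sum_{d\ge1}(d+1)(\kappa M^{-1/11})^d=o(1)$. The terms with $t\le\ell+2$ sum to at most $M^{1+\eta+o(1)}$. Both claims follow from Markov's inequality.
\end{proof}

Since $\eta\le1/10$, for large $M$ and tight $Y$ the lemma gives
\begin{equation}\label{eq:budget}
d(Y)=0\ \text{ if }|Y|\le5,\qquad d(Y)\le1\ \text{ if }|Y|\le\ell+3,\qquad d(Y)\le2\ \text{ if }|Y|\le2\ell+4 .
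\end{equation}

From now on we follow a single branch of the attack. We take $z_0=B^T\bone$ if $C$ and $L$ are even and $|B^T\bone|\le W$, and $z_0=\emptyset$ otherwise. In both cases $z_0$ is a dual word. For even $L$, every position of $B^T\bone$ lies in fewer than $L$ rows. Hence only exceptional rows meet $z_0$.

\begin{lemma}\label{lem:list}
W.h.p.\ Step 1 takes at most $M^{L+3+L\eta+o(1)}$ operations and finds all dual words of weight at most $W$. Each of these equals $B^Ty$ or $B^Ty+z_0$ for an even $y$ with $|y|\le\ell+2$. In particular $|\mcZ|\le M^{1+\eta+o(1)}$.
\end{lemma}

\begin{proof}
There are $e^{O(\log^2M)}$ vectors of weight at most $W$, and (\ref{eq:P1}) gives $P_t\le(2M+1)e^{-2\tau/C}$. So w.h.p.\ every dual word $z$ of weight at most $W$ is $B^Ty$ or $B^T(\bone+y)$ with $|y|\le\log^3M$.

Consider the second form. The degree $C$ must be even, as in the proof of (\ref{eq:P2}), so $y$ is even. Also $L$ must be even, since otherwise $|z|\ge M-L|X|-L|y|>W$. Solitary rows of $y$ then avoid $B^T\bone$, and Lemma~\ref{lem:defect} gives
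\[
|z|\ge|B^T\bone|+L\big(|y|-2g(y)\big)-2Lg(y)\ge|B^T\bone| .
\]
Thus $B^T\bone=z_0$.

In either form $z$ contains the solitary rows of $y$, so $|y|\le\ell+2g(y)\le\ell+2.2|y|/\Lambda$. This gives $|y|\le(1+o(1))\ell$, then $g(y)\le1$, and finally $|y|\le\ell+2$. The bound on the number of words follows from Lemma~\ref{lem:defect}.

A trial finds a given word with probability at least $\rho^W$, so all trials miss it with probability at most $M^{-4}$. A trial has mean cost $O(M^3+M\Omega)$, and $\rho^{-W}\le M^{L(1+\eta)}$. Lemma~\ref{lem:enum} and Markov's inequality give the running time.
\end{proof}

%--------------------------------------------------------------------%
\section{Recovery of the Private Key}\label{sec:recovery}
%--------------------------------------------------------------------%

We assume that $\Gamma$ is simple and that the conclusions of Lemmas~\ref{lem:defect} and~\ref{lem:list} hold. For each $z\in\mcZ$ we fix a set $y$ as in Lemma~\ref{lem:list}.

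The test (\ref{eq:test}) can be deceived in one way. Suppose that $L=2$ and that two unmarked rows $b_\mu=\{i,j\}$ and $b_\nu=\{i,k\}$ also share a vertex. We call $b_\mu+b_\nu=\{j,k\}$ a \emph{false pair} with middle $i$.

\begin{lemma}\label{lem:sound}
Every accepted set is a row of $B$ or a false pair.
\end{lemma}

\begin{proof}
Take $z,z'\in\mcZ$ with even sets $y,y'$. Put $Y=y\cup y'$, $s=y\cap y'$ and $x=(z\cap z')\setminus z_0$. By (\ref{eq:budget}), $e(Y)+g(Y)\le2$. We prove three statements.
\begin{itemize}
\item[(i)] If $s=\emptyset$, then $|x|\le\max\{2,L-1\}$.
\item[(ii)] If $s\ne\emptyset$ and $|x|=L$, then $x$ is a row or a false pair.
\item[(iii)] If $L=2$ and $|x|=4$, then each position of $x$ lies in a row of $s$ and in no other row of $Y$.
\end{itemize}

\emph{Case $s=\emptyset$.} Each position of $x$ is shared by a row of $y$ and a row of $y'$. Since $g(Y)\le2$, there are at most two such pairs of rows. If all these rows are unmarked, each pair shares one position. Otherwise there is only one pair, and two distinct rows share at most $L-1$ positions. This proves (i), and (iii) is vacuous here.

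\emph{Case $s$ contains a cycle.} We find $2L$ positions, outside $z_0$, that lie in a row of $s$ and in no other row of $Y$. If $|s|\ge6$, at least two rows of $s$ are solitary in $Y$, which suffices. Otherwise $s$ contains a cycle $c$ with $3\le|c|\le5$. By (\ref{eq:budget}) its rows are unmarked and no two are close. At most $g(Y)\le2$ other rows of $Y$ lie in clusters meeting $c$, and each shares at most one position with the rows of $c$. This leaves at least $3L-2\ge2L$ positions. All of them belong to $x$, so (ii) is vacuous and (iii) holds.

\emph{Case $s$ is a nonempty forest.} Each leaf of $s$ has degree at least three in $Y$, since $y$ and $y'$ leave it by different edges. As $2e(Y)=\sum_u(\deg_Yu-2)$, the forest has at most $2e(Y)$ leaves. Thus $e(Y)\ge1$ and $g(Y)\le1$.

Suppose first that no two rows of $Y$ share a position. Then $x$ is the disjoint union of the sets $b_\mu\setminus z_0$ with $\mu\in s$. All but at most one of these are rows of size $L$, and (ii) and (iii) follow.

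Otherwise exactly two rows $\mu,\nu$ of $Y$ share a position $i$. They share no other, and all rows of $Y$ are unmarked. If $i\in x$, then one of $\mu,\nu$ lies only in $y$ and the other only in $y'$, so $|x|=L|s|+1$. This is excluded in both (ii) and (iii). If $i\notin x$, then (iii) holds and
\[
|x|=L|s|-|s\cap\{\mu,\nu\}| .
\]
This equals $L$ only if $x$ is a single row, or if $L=2$ and $s=\{\mu,\nu\}$. In the latter case $g(Y)=1$ forces $e(Y)\le1$, so $s$ has just two leaves. Then $\mu$ and $\nu$ share a vertex, and $x$ is a false pair.

Now let $x$ pass (\ref{eq:test}). For $L\ge3$, (i) gives $y_1\cap y_2\neq\emptyset$. For $L=2$, apply (iii) to $(z_1,z_3)$ and to $(z_2,z_3)$. It shows that $y_1$, $y_3$ and $y_2$ use the same row through any position of $x$, so again $y_1\cap y_2\ne\emptyset$. Statement (ii) completes the proof.
\end{proof}

The converse needs enough cycles. We obtain them by adapting the exploration argument used for the diameter of random regular graphs~\cite{BF}.

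\begin{lemma}\label{lem:complete}
W.h.p.\ (a) every row lies on a cycle of length at most $\ell$ in which no two rows share a position, and (b) all but at most $\omega$ of the non-exceptional rows are accepted.
\end{lemma}

\begin{proof}
We expose the pairing gradually. A \emph{step} takes an unpaired socket at a discovered vertex, and exposes the row matched to it and the other end of that row. Given the past, the row and its other end are independent and uniform among the remaining choices. A step is \emph{bad} if it ends at a vertex already discovered, or if its row shares a position with an earlier row. After $n=o(M)$ steps, the next is bad with probability $O((n+1)/M)$.

Put $h=\lfloor(\frac12+\frac\eta4)\Lambda\rfloor$. Suppose that $O(1)$ rows have been exposed, and that $w_1,\dots,w_{2k}$, with $k\le3$, are distinct discovered vertices with $C-1$ unpaired sockets each. We claim that, except with conditional probability $o(1/M)$, either $\Gamma$ has a loop or there are vertex-disjoint paths from $w_{2i-1}$ to $w_{2i}$ with the following properties. They have length at most $2h+1$, their inner vertices and rows are new, and these rows share no position with each other or with the rows exposed before.

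To prove this, grow a tree from each $w_i$ to depth $h$, all in parallel and one generation at a time, keeping only good steps. Give an unpaired socket at depth $j$ the mass $(C-1)^{-j-1}$. Each tree starts with mass $1$. Good steps conserve mass, and a bad step removes at most two sockets.

The generations $j<\Lambda/5$ take $O(M^{1/5})$ steps, and contain two bad ones with probability $O(M^{-6/5})$. One bad step that is not a loop costs a tree at most $(C-1)^{-1}+(C-1)^{-2}\le3/4$.

A later generation $j$ has at most $6(C-1)^{j+1}$ steps, each bad with conditional probability at most $M^{-1/3}$. The probability that more than $n_j=(C-1)^{j+1}/(20\Lambda)$ of them are bad is at most $(120e\Lambda M^{-1/3})^{n_j}$, which is smaller than any power of $1/M$. Outside these events the later generations cost at most $1/10$ in total. Each tree thus keeps mass at least $1/8$, and so has at least $n_*/8$ unpaired sockets at depth $h$, where $n_*=M^{1/2+\eta/4}$.

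For each $i$ now take $\lfloor n_*/100\rfloor$ steps from the tree of $w_{2i-1}$. Throughout, every tree keeps at least $n_*/20$ unpaired sockets. Each step reaches the tree of $w_{2i}$, by a row sharing no position with an earlier row, with conditional probability at least $n_*/(80M)$. All of them fail with probability at most $\exp(-cM^{\eta/2})$ for a constant $c>0$. This proves the claim.

For (a), expose a row, apply the claim to its two ends, and take a union bound over the rows.

For (b), expose a non-exceptional row $\mu$ with ends $u,v$, then all rows at $u$ and $v$, then all rows at their neighbours. These $O(1)$ steps are all good with probability $1-O(1/M)$, so w.h.p.\ this fails for at most $\omega$ rows $\mu$. Also, w.h.p.\ no two exceptional rows share a vertex, since that has probability $O(|X|^2/M)$. For each remaining $\mu$ we can therefore choose further rows $\lambda,\lambda'$ at $u$ and $\nu,\nu'$ at $v$, with $\lambda$ and $\nu$ non-exceptional.

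Among the last vertices discovered, take $w_1,w_5$ beyond $\lambda$, $w_3$ beyond $\lambda'$, $w_2$ beyond $\nu'$, and $w_4,w_6$ beyond $\nu$. By the claim and a union bound, w.h.p.\ each such $\mu$ lies on three cycles of length at most $2h+6\le\ell$ with
\begin{equation}
y_1\cap y_2=\{\mu\},\qquad y_1\cap y_3=\{\mu,\lambda\},\qquad y_2\cap y_3=\{\mu,\nu\}.
\end{equation}
No two rows in their union share a position, and $\mu,\lambda,\nu$ have $L$ positions each and avoid $z_0$. The words $B^Ty_i$ lie in $\mcZ$ and satisfy (\ref{eq:test}) with $x=b_\mu$.
\end{proof}

It remains to correct the few errors and to find the exceptional rows. Let $\mcR^*$ consist of the accepted rows together with all non-exceptional rows. Each member of $\mcR^*$ is a row with $L$ positions that avoids $z_0$.

\begin{lemma}\label{lem:repair}
W.h.p.\ $|J|=O((\log M)^{a+1})$, and $\mcR^*$ is one of the families tried in Step 3.
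\end{lemma}

\begin{proof}
For $L=2$, the mean number of pairs of rows that share both a position and a vertex is $O(1)$. The mean number of rows belonging to two such pairs is $O(1/M)$. So w.h.p.\ there are at most $\omega$ false pairs, and no row takes part in two of them. For $L\ge3$ there are none. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $\mcR^*$ differs from the accepted family in at most $2\omega$ sets, and each position lies in at most $L+2$ accepted sets.

A position lies in exactly $L$ accepted sets unless it belongs to an exceptional row, a missed row or a false pair. Every accepted triangle contains a false pair, because the rows of $B$ are linearly independent. Hence $|J_0|=O(|X|+\omega)$ and $|J|=O(|J_0|W)$, as required.

We must show that the sets in the difference lie in $J$. Let $b_\mu+b_\nu$ be an accepted false pair with middle $i$. No false pair contains $i$, since $\mu$ and $\nu$ take part in no other. So either $i$ lies in fewer than two accepted sets, or $b_\mu$, $b_\nu$ and $b_\mu+b_\nu$ form an accepted triangle. In both cases $i\in J_0$.

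By Lemma~\ref{lem:complete}(a), some word of $\mcZ$ contains $i$. Let $z$ be the one chosen in Step 3. Its even set $y$ contains exactly one of $\mu,\nu$, say $\mu$, with $b_\mu=\{i,j\}$. The set $y\cup\{\nu\}$ is tight, so (\ref{eq:budget}) gives $g(y\cup\{\nu\})\le1$. The cluster of $\mu$ is therefore $\{\mu,\nu\}$, and no other row of $y$ contains $j$. Thus $j\in z$, and the false pair is added to $J$.

Finally, take a non-exceptional row that was not accepted. Each of its positions lies in at most $L-1$ accepted rows. It therefore belongs to $J_0$ or to an accepted false pair, and hence to $J$.
\end{proof}

\begin{lemma}\label{lem:remainder}
For $\mcR=\mcR^*$, one of the candidates in Step 4 is $B$, up to the order of its rows.
\end{lemma}

\begin{proof}
The set $J_1$ contains $z_0$ and every row outside $\mcR^*$. Each position of $J_1$ lies in an exceptional row, so every row that meets $J_1$ is marked.

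Let $z\in\mcZ$ with $z\cap J_1\notin\{\emptyset,z_0\}$. Then $B^Ty$ meets $J_1$, so $y$ contains a marked row $\mu$. Since $g(y)\le1$, all its other rows are solitary and belong to $\mcR^*$. A member of $\mcR^*$ contained in $z$ avoids $z_0$, so it is contained in $B^Ty$. It can meet only one row of $y$, since no two of these are close. Having $L$ positions, it equals that row. The remainder of $z$ is thus $\emptyset$ or $z_0$ if $b_\mu\in\mcR^*$, and $b_\mu$ or $b_\mu+z_0$ otherwise.

Conversely, let $b_\mu\notin\mcR^*$, and let $y$ be a cycle through $\mu$ of length at most $\ell$. Its other rows are solitary, so $B^Ty\cap J_1=b_\mu$. The products $b_\mu^TG$ are the rows of $AD$, which are nonzero and distinct, whereas $z_0^TG=0$. Hence $b_\mu\notin\{\emptyset,z_0\}$, and $b_\mu$ occurs as a remainder. For the same reason, distinct rows are distinct modulo $z_0$.

Step 4 therefore finds exactly the missing rows modulo $z_0$. If $z_0\neq\emptyset$, at most $L$ of them contain $j_0$, so one of the choices tried restores them all.
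\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use three classical facts. Given a binary matrix, one can decide whether the dependencies among its rows are the even edge sets of a graph, and construct such a graph~\cite{Tutte}; after Gaussian elimination this takes time almost linear in the number of nonzero entries~\cite{BW}. A simple $3$-connected graph is determined by its even edge sets, up to relabelling of vertices and isolated vertices~\cite{Whitney}. For fixed $C\ge3$, a random $C$-regular graph is w.h.p.\ $C$-connected~\cite{Bollobas}.

Whenever Step 5 finds $A'$, the matrices $A'$ and $B'G$ have the same size and the same column space. An invertible $D'$ then exists and is found by elimination, so every output is a valid key. By Lemmas~\ref{lem:repair} and~\ref{lem:remainder}, some branch reaches Step 5 with $B'=\Pi B$. There $B'G=\Pi AD$, whose row dependencies are the even sets of $\Gamma$, so $A'=\Pi A\Sigma$.

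There are at most $M^{1+\eta+o(1)}$ choices of $z_0$. For each, Step 2 costs at most $M^{3+3\eta+o(1)}$ operations. Steps 3 and 4 branch in $\exp(O(\omega\log\log M))=M^{o(1)}$ ways, and each branch costs at most $M^{3+o(1)}$. Steps 2--5 thus take at most $M^{4+4\eta+o(1)}=O(M^5)$ operations and output at most $M^{1+\eta+o(1)}$ keys. Lemma~\ref{lem:list} and $L\eta\le\varepsilon/2$ give the stated bounds.
\end{proof}

%--------------------------------------------------------------------%
\section{Phase Diagram and Reliability}\label{sec:phase}
%--------------------------------------------------------------------%

Let the authorized user run any polynomial-time decoder that estimates $\zeta$ from $(A,B,Br,p)$. Write $P(A,B)$ for its probability of returning $\zeta$ exactly. We assume that $P$ does not depend on the order of the checks or of the columns of $A$, as is the case for BP with parallel updates.

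Once $\zeta$ is known, $\xi$ is found from $G\xi=r+\zeta$ by elimination, without using $D$. There are two solutions, because $G$ has rank $N-1$. This is the mirror ambiguity of $K=2$ codes, which the authorized user faces as well.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:main}, for every $p$, an attacker who knows only $(G,p)$ can w.h.p.\ find in polynomial time a valid key with
\begin{equation}
P(A',B')\ge P(A,B)-2(\log M)^{-1/2}.
\end{equation}
\end{corollary}

\begin{proof}
The attacker encrypts $\lceil\log^3M\rceil$ random plaintexts, decodes them with each key on the list, and keeps the key that succeeds most often. By Hoeffding's inequality, each observed success rate is within $(\log M)^{-1/2}$ of its mean, except with probability $2e^{-2\log^2M}$. W.h.p.\ this holds for all keys at once. The list contains a key whose success probability is $P(A,B)$.
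\end{proof}

In~\cite{SSK} the region of perfect decryption in the $(\gamma,p)$ plane is bounded by a curve $p_s(\gamma)$, which reaches the authorized threshold only at $\gamma=1$. Known bits of the plaintext or of the noise enlarge the region. Those curves describe one strategy, iterative decoding with the exposed rows, and we do not dispute them as such. They do not, however, bound what a polynomial-time attacker can do.

By Corollary~\ref{cor}, every corruption rate at which the authorized user decrypts reliably also permits reliable unauthorized decryption at $\gamma=0$, with no known bits. The vulnerable region contains the whole strip below the authorized threshold. For the systems $(K,C,L)=(2,3,2)$, $(2,4,2)$, $(2,6,2)$ and $(2,8,2)$ of~\cite{SSK}, the list of keys is computed once, in time $O(M^{5+\varepsilon})$. This computation does not involve $p$, so working close to the threshold, as suggested in~\cite{KMS}, gives no protection.

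%--------------------------------------------------------------------%
\section{Basin of attraction}\label{sec:basin}
%--------------------------------------------------------------------%

The attack needs $K=2$, so one might try a regular code with $K\ge3$. As noted in~\cite{KMS}, this obstructs the authorized decoder. We recall why.

For an unbiased plaintext the hidden bits $D\xi$ carry no prior field. Suppose that all BP messages from hidden bits to checks have magnetization at most $\delta$ in absolute value. Each message back to a hidden bit contains a product of $K-1$ of them, so it is at most $\delta^{K-1}$. After one iteration the bound $\delta$ is therefore replaced by
\begin{equation}
\tanh\!\big[(C-1)\tanh^{-1}(\delta^{K-1})\big]\le(C-1)\,\delta^{K-1}.
\end{equation}
For $K\ge3$ and $\delta<1/(C-1)$ this iteration converges to zero, whatever the value of $p$. BP started near the paramagnetic state then learns nothing. Among regular systems with $K\ge2$ and unbiased plaintexts, the only ones in which BP can leave that state are thus the ones attacked here.

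%--------------------------------------------------------------------%
\section{Discussion}\label{sec:discussion}
%--------------------------------------------------------------------%

We have shown that for $K=2$ the decomposition of $G$ is typically easy, and that the critical level of partial knowledge is zero. The dense matrix $D$ fails to protect the key because it leaves the public code unchanged. The sparse matrix $B$ fails because it raises the weight of a cycle by only a constant factor. Cycles of logarithmic length pass through every check, and words of logarithmic weight can be found in polynomial time.

The result is asymptotic. We have not optimized the exponent or estimated the cost at particular block lengths, and we report no experiments. The proof assumes that $A$ is regular with distinct rows, and that $B$ is regular apart from polylogarithmically many rows.

Two directions remain open. One is key recovery for $K\ge3$, where the rows of $A$ no longer form a graph. The other is the irregular constructions proposed for study in~\cite{SSK}. There the checks with one or two hidden bits, which allow BP to start, are also the natural source of light dual words. It would be useful to know whether any irregular design can keep the first property without the second.

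\begin{thebibliography}{99}
\bibitem{RSA} R.~L.~Rivest, A.~Shamir and L.~Adleman, Commun. ACM {\bf 21}, 120 (1978).
\bibitem{McE} R.~J.~McEliece, JPL DSN Progress Report {\bf 42-44}, 114 (1978).
\bibitem{KMS} Y.~Kabashima, T.~Murayama and D.~Saad, \emph{Cryptographical properties of Ising spin systems}, Phys. Rev. Lett. {\bf 84}, 2030 (2000); arXiv:cond-mat/0002129.
\bibitem{MacKay} D.~J.~C.~MacKay, IEEE Trans. Inf. Theory {\bf 45}, 399 (1999).
\bibitem{SSK} N.~S.~Skantzos, D.~Saad and Y.~Kabashima, \emph{Analysis of common attacks in LDPCC-based public-key cryptosystems}, arXiv:cond-mat/0305172 (2003).
\bibitem{MRS} C.~Monico, J.~Rosenthal and A.~Shokrollahi, \emph{Using low density parity check codes in the McEliece cryptosystem}, Proc. IEEE ISIT (2000).
\bibitem{Baldi} M.~Baldi, \emph{LDPC codes in the McEliece cryptosystem: attacks and countermeasures}, arXiv:0710.0142.
\bibitem{OTD} A.~Otmani, J.-P.~Tillich and L.~Dallot, \emph{Cryptanalysis of two McEliece cryptosystems based on quasi-cyclic codes}, arXiv:0804.0409.
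\bibitem{CFT} M.~Cluzeau, M.~Finiasz and J.-P.~Tillich, \emph{Methods for the reconstruction of parallel turbo codes}, arXiv:1006.0259.
\bibitem{DJ} Q.~Dao and A.~Jain, \emph{Lossy cryptography from code-based assumptions}, arXiv:2402.03633.
\bibitem{COTG} A.~Couvreur, A.~Otmani, J.-P.~Tillich and V.~Gauthier-Uma\~na, \emph{A polynomial-time attack on the BBCRS scheme}, arXiv:1501.03736.
\bibitem{LMS} J.~Lieb, A.~Mazumder and M.~Schaller, \emph{An attack on high rate McEliece cryptosystems using generalized Reed Solomon codes with weight 2 mask}, arXiv:2607.25027.
\bibitem{EMVW} A.~Esser, A.~May, J.~Verbel and W.~Wen, \emph{Partial key exposure attacks on BIKE, Rainbow and NTRU}, Proc. CRYPTO (2022).
\bibitem{Prange} E.~Prange, IRE Trans. Inf. Theory {\bf 8}(5), 5 (1962).
\bibitem{Bollobas} B.~Bollob\'as, \emph{Random Graphs}, 2nd ed. (Cambridge University Press, 2001), Secs.~2.4 and 7.6.
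\bibitem{Gallager} R.~G.~Gallager, \emph{Low-Density Parity-Check Codes} (MIT Press, 1963).
\bibitem{Bonami} A.~Bonami, Ann. Inst. Fourier {\bf 20}(2), 335 (1970).
\bibitem{BF} B.~Bollob\'as and W.~Fernandez de la Vega, Combinatorica {\bf 2}, 125 (1982).
\bibitem{Tutte} W.~T.~Tutte, Proc. Amer. Math. Soc. {\bf 11}, 905 (1960).
\bibitem{BW} R.~E.~Bixby and D.~K.~Wagner, Math. Oper. Res. {\bf 13}, 99 (1988).
\bibitem{Whitney} H.~Whitney, Amer. J. Math. {\bf 54}, 150 (1932); {\bf 55}, 245 (1933).
\end{thebibliography}

\end{document}
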